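\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\w}{\omega}
\newcommand{\est}{\widehat{\theta}}
\newcommand{\E}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newtheorem{thm}{Theorem}

\begin{document}

\title{A Half-Plane Proof of Asymptotic Normality for Distributed
Estimation with Constant Modulus Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The phase estimator of Tepedelenlio\u{g}lu and Narasimhamurthy for
constant modulus transmissions over a Gaussian multiple access channel is
revisited. A simpler proof of its asymptotic normality, and of the formula
for its asymptotic variance (AsV), is given with no moment or density
assumption on the sensing noise. The estimate is located by testing the
received signal against two half-planes, which reduces the theorem to the
limit of one scalar characteristic function. No covariance matrix, delta
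method, Slutsky's theorem, law of large numbers, or preliminary
consistency result is needed. The same test is shown to yield strong
consistency, and to cover a per-sensor power constraint, non-identical
sensing noise, and fading. Convergence of the normalized variance to the
AsV is also established.
\end{abstract}

\section{Introduction}
When sensors phase modulate their observations and transmit
simultaneously, a fusion center (FC) receives a noisy value of the
empirical characteristic function of the data. Tepedelenlio\u{g}lu and
Narasimhamurthy \cite{tn} estimate a location parameter from the phase of
this signal. Their main theorem \cite[Thm 4]{tn} states that the estimator
is asymptotically normal, and expresses its asymptotic variance through
the characteristic function (CF) of the sensing noise. Their optimization
of the scheme and their comparison with amplify and forward build on this
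expression.

The analyses of such estimators have relied on linearization. In
\cite{tn}, the bivariate central limit theorem is combined with the
multivariate delta method. References \cite{fisher} and \cite{snr} study
efficiency and SNR estimation, again through a $2\times2$ covariance
matrix and a Jacobian. In \cite{bounded}, the delta method is applied to
bounded real-valued transmissions. Without channel noise the estimator is
a rescaled sample circular mean, whose large-sample theory is classical
\cite{mardia,js}. The shortest proof known to us is the folklore one for
that problem, which rotates the true phase to zero before linearizing. It
is recalled in Section \ref{sec:comp}.

A different approach is due to Huber \cite{huber}, who converts an
inequality for an M-estimator into a sign condition on a monotone
estimating function. The related conversion of a ratio into a linear
combination goes back to Geary \cite{geary}. Here the estimating function
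is a sinusoid, which is not monotone, so Huber's result does not apply
directly. The same obstacle is noted by Klar \cite{klar}, who uses sign
changes, as in \cite[Lemma 5.10]{vdv}, to prove consistency of circular
expectiles. In \cite{hotz}, Hoeffding's inequality is applied to
projections of the sample mean to construct confidence sets for the
circular mean.

In this work, Huber's idea is adapted to the phase estimator. The point is
that monotonicity can be dispensed with. Two sign conditions confine the
received signal to a wedge, which bounds from below the probability that
the error lies in any given interval. These lower bounds already have
total mass one in the limit, so nothing outside the wedge has to be
examined. The only limit theorem quoted in the resulting proof is the
continuity theorem for CFs.

\section{System Model} \label{sec:model}
The model is that of \cite{tn}. Sensor $i$ observes $x_i=\theta+\eta_i$,
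$i=1,\ldots,L$, where $\theta\in[0,\theta_R]$ is unknown, and the $\eta_i$
are independent real random variables (RVs), each symmetric about zero.
Their CFs $\varphi_{\eta_i}(\w):=\E[e^{j\w\eta_i}]$ are therefore real.
With a total transmit power $P_T$ and a phase parameter
$\w\in(0,2\pi/\theta_R]$, the FC receives
\begin{equation} \label{y}
y_L=\sqrt{\frac{P_T}{L}}\sum_{i=1}^L e^{j\w x_i}+v ,
\end{equation}
where the channel noise $v$ is independent of $\{\eta_i\}$. As in
\cite{tn}, it is assumed that
\begin{equation} \label{phi}
\varphi(\w):=\lim_{L\to\infty}\frac1L\sum_{i=1}^L\varphi_{\eta_i}(\w)
\end{equation}
exists and is nonzero at the chosen $\w$. In the i.i.d. case $\varphi$ is
the common CF.

\section{The Estimation Problem} \label{sec:est}
The estimator of \cite{tn} is
\begin{equation} \label{est}
\est=\frac1\w\tan^{-1}\left(\frac{{\rm Im}\{y_L\}}{{\rm Re}\{y_L\}}\right),
\end{equation}
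where $\tan^{-1}$ is a fixed two- or four-quadrant branch, and $\est$ is
given any fixed value where it is undefined. It is taken for granted in
\cite{tn} that the branch is continuous, with value $\w\theta$, in the
limiting direction $\varphi(\w)e^{j\w\theta}$. Since the possible values
of $\tan^{-1}$ differ by multiples of $\pi$, this says that for some
$\Delta>0$,
\begin{equation} \label{branch}
y_L=r\varphi(\w)e^{j\w s},\quad r>0,\quad |s-\theta|<\Delta
\qquad\Longrightarrow\qquad \est=s .
\end{equation}
We adopt the same convention, and allow any such branch.\footnote{The
principal branch satisfies (\ref{branch}) when $\w\theta<\pi/2$, and
cannot be consistent when $\w\theta>\pi/2$. The phase of
${\rm sgn}(\varphi(\w))y_L$, taken in
$[\w\theta_R/2-\pi,\w\theta_R/2+\pi)$, satisfies (\ref{branch}) for every
admissible $\w$ and $\theta$, except when $\w=2\pi/\theta_R$ and
$\theta\in\{0,\theta_R\}$. These two values of $\theta$ produce the same
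$y_L$, so no estimator is consistent at both. Even then our results hold
for the error reduced modulo $2\pi/\w$, since this amounts to centering
the range of the phase at $\w\theta$.}

Let $T_L:=\sqrt L(\est-\theta)$. To compare $T_L$ with a real number $t$,
we ask on which side of the line at angle $\w(\theta+t/\sqrt L)$ the
received signal falls. This is given by the sign of
\begin{equation} \label{q}
q_L(t):=\frac{{\rm Im}\{e^{-j\w(\theta+t/\sqrt L)}y_L\}}
{\w\varphi(\w)\sqrt{P_T}}
=\frac{1}{\w\varphi(\w)}\left[\frac1{\sqrt L}\sum_{i=1}^L
\sin\left(\w\eta_i-\frac{\w t}{\sqrt L}\right)+n\right],
\end{equation}
where $n:={\rm Im}\{e^{-j\w(\theta+t/\sqrt L)}v\}/\sqrt{P_T}$. By the
symmetry of $\eta_i$, for any real $\epsilon$,
\begin{equation} \label{mom}
\E[\sin(\w\eta_i-\epsilon)]=-\varphi_{\eta_i}(\w)\sin\epsilon,\qquad
\E[\sin^2(\w\eta_i-\epsilon)]
=\frac{1-\varphi_{\eta_i}(2\w)\cos2\epsilon}{2}.
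\end{equation}
The following deterministic statement takes the place of linearization.

\begin{thm} \label{thm:sign}
Let $-\Delta\sqrt L<a<b<\Delta\sqrt L$. If $q_L(a)>0\geq q_L(b)$, then
$a<T_L\leq b$.
\end{thm}
\begin{IEEEproof}
Since $q_L(a)>0$, we can write
$y_L=r\varphi(\w)e^{j\w(\theta+\tau/\sqrt L)}$ with $r>0$ and
$0<\w(\tau-a)/\sqrt L<\pi$. If $\tau>b$, then $\w(\tau-b)/\sqrt L$ also
lies in $(0,\pi)$, which would make $q_L(b)>0$. Hence $a<\tau\leq b$, and
$T_L=\tau$ by (\ref{branch}).
\end{IEEEproof}

We can now prove the main theorem. In contrast to \cite{tn}, it is placed
before consistency, on which it does not depend.

\begin{thm}[{\cite[Thm 4]{tn}}] \label{thm:main}
Let the $\eta_i$ be i.i.d. and $v\sim\mathcal{CN}(0,\sigma_v^2)$. Then
$\sqrt L(\est-\theta)$ converges in distribution to a zero-mean Gaussian
RV $Z$ with variance
\begin{equation} \label{asv}
AsV(\w)=\frac{\sigma_v^2/P_T+1-\varphi(2\w)}{2\w^2\varphi^2(\w)} .
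\end{equation}
\end{thm}
\begin{IEEEproof}
Fix real $t$ and $u$. In (\ref{q}) the sines are i.i.d. and bounded, and
$n\sim\mathcal N(0,\sigma_v^2/(2P_T))$ is independent of them. Using
$e^{jx}=1+jx-x^2/2+O(|x|^3)$ and (\ref{mom}),
\begin{equation} \label{cf}
\E\left[e^{ju\w\varphi(\w)q_L(t)}\right]
=e^{-\frac{u^2\sigma_v^2}{4P_T}}
\left[1-\frac{ju\w\varphi(\w)t+u^2(1-\varphi(2\w))/4}{L}
+O(L^{-3/2})\right]^L .
\end{equation}
This tends to $\exp(-ju\w\varphi(\w)t-u^2\w^2\varphi^2(\w)AsV(\w)/2)$,
which is the CF of $\w\varphi(\w)(Z-t)$. By the continuity
theorem,\footnote{If the CFs of real RVs $X_L$ converge pointwise to the
CF of $X$, then $\Prob(X_L>x)\to\Prob(X>x)$ whenever $\Prob(X=x)=0$
\cite[Sec. XV.3]{feller}. It is applied to $X_L=q_L(t)$ and $X=Z-t$.
Leaving out $t=0$ lets the proof include the degenerate case $AsV(\w)=0$.}
$\Prob(q_L(t)>0)\to\Prob(Z>t)$ for $t\neq0$.

For nonzero $a<b$ and large $L$, Theorem \ref{thm:sign} therefore gives
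\begin{equation} \label{wedge}
\Prob(a<T_L\leq b)\;\geq\;\Prob(q_L(a)>0)-\Prob(q_L(b)>0)
\;\longrightarrow\;\Prob(a<Z\leq b).
\end{equation}
Let $t\neq0$. Taking $b=t$ and $a\to-\infty$ shows that
$\liminf_L\Prob(T_L\leq t)\geq\Prob(Z\leq t)$. Taking $a=t$ and
$b\to\infty$ shows that $\liminf_L\Prob(T_L>t)\geq\Prob(Z>t)$. The two
events are complementary, so $\Prob(T_L\leq t)\to\Prob(Z\leq t)$ for all
$t\neq0$, which proves the theorem.
\end{IEEEproof}

Theorem \ref{thm:main} uses wedges whose angle shrinks like $1/\sqrt L$. A
wedge of fixed angle gives strong consistency, for which the $\eta_i$ may
have different distributions and $v$ may be any RV.

\begin{thm}[{\cite[Thm 1]{tn}}] \label{thm:cons}
Under the model of Section \ref{sec:model}, $\est\to\theta$ almost surely.
\end{thm}
\begin{IEEEproof}
Let $0<\delta<\min(\Delta,\pi/\w)$. For independent RVs $X_i$ with bounded
variances, $L^{-1}\sum_{i=1}^L(X_i-\E[X_i])\to0$ almost surely
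\cite[Sec. VII.8]{feller}. Since $|n|\leq|v|/\sqrt{P_T}$, it follows from
(\ref{phi}), (\ref{q}) and (\ref{mom}) that
$q_L(\mp\delta\sqrt L)/\sqrt L\to\pm\sin(\w\delta)/\w$ almost surely. By
Theorem \ref{thm:sign}, with probability one $|\est-\theta|\leq\delta$ for
all large $L$. Now let $\delta\to0$ along a sequence.
\end{IEEEproof}

\section{Further Analysis of the $AsV$}
The proof of the main theorem is complete. In this section we record what
else follows from the same argument when
$v\sim\mathcal{CN}(0,\sigma_v^2)$.

\subsection{Per-sensor Power Constraint}
If each sensor has a fixed power $\rho$, then $P_T=\rho L$. Theorem
\ref{thm:sign} and (\ref{cf}) allow $P_T$ to depend on $L$, and the first
factor in (\ref{cf}) now tends to one. Theorem \ref{thm:main} thus holds
with $\sigma_v^2/P_T$ removed from (\ref{asv}). The proof of Theorem
\ref{thm:cons} is unchanged.

\subsection{Non-identical Sensing Noise}
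Asymptotic normality is derived in \cite{tn} for the i.i.d. case only.
This restriction can be lifted.

\begin{thm} \label{thm:nonid}
Theorem \ref{thm:main} holds for non-identically distributed $\eta_i$,
provided that the limit (\ref{phi}) also exists at $2\w$.
\end{thm}
\begin{IEEEproof}
Let $c_i:=ju\w\varphi_{\eta_i}(\w)t+u^2(1-\varphi_{\eta_i}(2\w))/4$, which
is bounded in $i$. The $L^{th}$ power in (\ref{cf}) becomes a product of
the factors $1-c_i/L+O(L^{-3/2})=\exp(-c_i/L+O(L^{-3/2}))$, with
remainders uniform in $i$. By (\ref{phi}) its limit has the same form as
before, and the rest of the proof applies.
\end{IEEEproof}

\subsection{The Normalized Variance}
Convergence in distribution does not imply that
$L\,{\rm var}(\est)\to AsV(\w)$. This is pointed out in \cite{tn}, where
the agreement is checked by simulation. Because Theorem \ref{thm:sign}
holds for every $L$, it can be combined with Hoeffding's bound, in the
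spirit of \cite{hotz}, to prove the agreement.

\begin{thm} \label{thm:var}
Under the assumptions of Theorem \ref{thm:main}, for every $L$ and
$0<\delta<\min(\Delta,\pi/\w)$,
\begin{equation} \label{tail}
\Prob(|\est-\theta|>\delta)\leq
2\exp\left(-\frac{L\varphi^2(\w)\sin^2(\w\delta)}{2+\sigma_v^2/P_T}\right).
\end{equation}
Moreover, $L\,\E[(\est-\theta)^2]$ and $L\,{\rm var}(\est)$ both converge
to $AsV(\w)$.
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix 1.
\end{IEEEproof}

\section{Comparison with the Delta Method} \label{sec:comp}
The proof in \cite[Appendix 1]{tn} invokes the bivariate central limit
theorem and the multivariate delta method. It computes three covariance
entries and two partial derivatives, all depending on $\theta$, and
combines them in a quadratic form. Both $\theta$ and the variance of
$\cos(\w\eta_i)$ then cancel, in a simplification left to the reader. In
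(\ref{cf}), neither of them appears in the first place.

The folklore proof avoids the matrix by writing
$e^{-j\w\theta}y_L/\sqrt L=C_L+jS_L$. It requires (i) a central limit
theorem for $\sqrt LS_L$; (ii) a law of large numbers for $C_L$; (iii) a
consistency argument showing that $\w(\est-\theta)$ is the principal
arctangent of $S_L/C_L$ with probability tending to one; (iv) Slutsky's
theorem for the ratio; and (v) the scalar delta method to remove the
arctangent. The present proof keeps only step (i), with a shift inside the
sine, and carries it out explicitly in (\ref{cf}). Steps (ii)--(v) are
replaced by Theorem \ref{thm:sign} and the inequality (\ref{wedge}). Table
\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering
\caption{Ingredients of the three proofs} \label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
 & Proof in \cite{tn} & Rotation & Half-planes \\ \hline
Gaussian limit & bivariate & scalar & scalar \\
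Covariance matrix & yes & no & no \\
Limit theorem for a second coordinate & yes & yes & no \\
Slutsky's theorem & within the delta method & yes & no \\
Linearization of the estimator & two variables & one variable & none \\
\hline
\end{tabular}
\end{table}

It should be said that the rotation proof is also brief once its tools are
quoted, so the gain over it lies in the number of steps and prerequisites
more than in printed length. The delta method also handles smooth
functions of the amplitude, such as the scale estimator in \cite{snr},
whereas the half-plane test is specific to the phase.

\section{Fading Channels}
With fading and phase correction at the sensors, the $i^{th}$ term of the
sum in (\ref{y}) is multiplied by $|h_i|$. The gains $h_i$ are i.i.d.,
independent of the sensing and channel noise, and satisfy
$\E[|h_i|^2]=1$. Let $m:=\E[|h_i|]>0$.

\begin{thm}[{\cite[Thm 8]{tn}}]
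Over this channel, Theorem \ref{thm:main} holds with variance
$AsV(\w)/m^2$.
\end{thm}
\begin{IEEEproof}
Theorem \ref{thm:sign} is unaffected. Each sine in (\ref{q}) is multiplied
by $|h_i|$, which scales its mean by $m$ and preserves its second moment.
Since $|e^{jx}-1-jx+x^2/2|\leq\min(x^2,|x|^3)$, the Taylor remainder in
each factor of (\ref{cf}) is at most
$L^{-1}\E[\min(|uh_i|^2,|uh_i|^3/\sqrt L)]$, which is $o(1/L)$ by
dominated convergence. Hence (\ref{cf}) has the same limit with $mt$ in
place of $t$, so that $\Prob(q_L(t)>0)\to\Prob(Z/m>t)$ for $t\neq0$. The
argument from (\ref{wedge}) onward applies with $Z/m$ in place of $Z$.
\end{IEEEproof}

\section{Conclusions}
The asymptotic normality of the constant modulus estimator of \cite{tn} is
derived from a half-plane test and the limit of one scalar CF, without
linearizing the estimator or first proving its consistency. The same test
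recovers strong consistency and the fading penalty, extends the asymptotic
variance formula to non-identical sensing noise, and shows that this
formula is the limit of the normalized variance.

\section*{Appendix 1: Proof of Theorem \ref{thm:var}}
Hoeffding's lemma \cite{hoeffding} states that
$\E[e^{\lambda(X-\E[X])}]\leq e^{\lambda^2/2}$ for all real $\lambda$ when
$|X|\leq1$. Applying it to the sines in (\ref{q}), the RV
$W:=\w\varphi(\w)(q_L(t)-\E[q_L(t)])$ satisfies
$\E[e^{\lambda W}]\leq e^{\lambda^2K/4}$ for any $t$, where
$K:=2+\sigma_v^2/P_T$. For $d>0$, Markov's inequality with
$\lambda=\pm2d/K$ bounds each of $\Prob(W\geq d)$ and $\Prob(W\leq-d)$ by
$e^{-d^2/K}$. By Theorem \ref{thm:sign},
\begin{equation}
\Prob(|\est-\theta|>\delta)\leq
\Prob\big(q_L(-\delta\sqrt L)\leq0\big)
+\Prob\big(q_L(\delta\sqrt L)>0\big).
\end{equation}
From (\ref{mom}), $\E[q_L(\mp\delta\sqrt L)]=\pm\sqrt L\sin(\w\delta)/\w$.
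Each event on the right therefore requires a one-sided deviation of the
corresponding $W$ by at least $d=\sqrt L|\varphi(\w)|\sin(\w\delta)$,
which gives (\ref{tail}).

For the moments, fix $0<\delta_0<\min(\Delta,\pi/(2\w))$. The branch in
(\ref{est}) is bounded, so $|\est-\theta|\leq M$ for some constant
$M\geq\delta_0$. For $0<t\leq M\sqrt L$, apply (\ref{tail}) with
$\delta=\delta_0t/(M\sqrt L)$, which is at most
$\min(\delta_0,t/\sqrt L)$, and use $\sin(\w\delta)\geq2\w\delta/\pi$.
This yields
\begin{equation}
\Prob(|T_L|>t)\leq2e^{-ct^2},
\end{equation}
with $c>0$ independent of $L$ and $t$. For $t>M\sqrt L$ the left side is
zero. By Theorem \ref{thm:main} and dominated convergence,
\begin{align}
\E[T_L^2]&=\int_0^\infty2t\,\Prob(|T_L|>t)\,dt\;\to\;\E[Z^2]=AsV(\w),\\
\E[T_L]&=\int_0^\infty\left[\Prob(T_L>t)-\Prob(T_L<-t)\right]dt\;\to\;0,
\end{align}
and both claims follow.

\begin{thebibliography}{99}

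\bibitem{tn} C. Tepedelenlio\u{g}lu and A. B. Narasimhamurthy, ``Robust
distributed estimation over multiple access channels with constant modulus
signaling,'' arXiv:0909.5450, 2009.

\bibitem{fisher} C. Tepedelenlio\u{g}lu, M. K. Banavar, and A. Spanias,
``On inequalities relating the characteristic function and Fisher
information,'' arXiv:1007.1483, 2010.

\bibitem{snr} M. K. Banavar, C. Tepedelenlio\u{g}lu, and A. Spanias,
``Distributed SNR estimation using constant modulus signaling over
Gaussian multiple-access channels,'' arXiv:1102.4810, 2011.

\bibitem{bounded} S. Dasarathan and C. Tepedelenlio\u{g}lu, ``Distributed
estimation and detection with bounded transmissions over Gaussian multiple
access channels,'' arXiv:1306.6116, 2013.

\bibitem{mardia} K. V. Mardia and P. E. Jupp, \emph{Directional
Statistics}. Wiley, 2000.

\bibitem{js} S. R. Jammalamadaka and A. SenGupta, \emph{Topics in Circular
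Statistics}. World Scientific, 2001.

\bibitem{huber} P. J. Huber, ``Robust estimation of a location
parameter,'' \emph{Ann. Math. Statist.}, vol. 35, pp. 73--101, 1964.

\bibitem{geary} R. C. Geary, ``The frequency distribution of the quotient
of two normal variates,'' \emph{J. Roy. Statist. Soc.}, vol. 93,
pp. 442--446, 1930.

\bibitem{klar} B. Klar, ``Circular expectiles,'' arXiv:2607.08306, 2026.

\bibitem{vdv} A. W. van der Vaart, \emph{Asymptotic Statistics}. Cambridge
University Press, 1998.

\bibitem{hotz} T. Hotz, F. Kelma, and J. Wieditz, ``Non-asymptotic
confidence sets for circular means,'' \emph{Entropy}, vol. 18, no. 10,
art. 375, 2016.

\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory
and Its Applications}, vol. II, 2nd ed. Wiley, 1971.

\bibitem{hoeffding} W. Hoeffding, ``Probability inequalities for sums of
bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58,
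pp. 13--30, 1963.

\end{thebibliography}
\end{document}
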